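\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Cee}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ssec}{\subsection*}

\newtheorem*{Theorem}{Theorem}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{Remarks}{Remarks}

\begin{document}

\title{How to obstruct the quantization of a Poisson bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Kontsevich's theorem, every Poisson bracket on a smooth affine
variety of characteristic $0$ has a formal quantization. We settle the
same problem in characteristic $p>0$: all Poisson brackets on a smooth
affine variety can be quantized if and only if its dimension is at
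most $2$. The obstruction can be of arbitrarily high order. Symplectic
brackets are also obstructed, starting with dimension $4$.

We exhibit a bracket on $\Zee[x,y,z]$ that cannot be quantized modulo
any prime. It follows that even over $\Cee$ this bracket is not the
quasi-classical limit of any finitely generated algebra.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the existence of star products over fields and rings
that do not contain $\mathbb{Q}$. Some of our examples parallel an
observation of Leites and Shchepochkina on deformations of the
antibracket \cite{LS}. The standard facts we need are gathered in
the Appendix.

\ssec{1.1. Setting of the problem}
Let $\cO$ be a commutative algebra over a field $k$, with a Poisson
bracket $\pi=\{\cdot,\cdot\}$. For $2\le N\le\infty$, an
{\it $N$-quantization} of $\pi$ is an associative product on
$\cO[[\hbar]]/(\hbar^N)$, where $\hbar^\infty=0$, which is bilinear
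over $k[[\hbar]]$ and satisfies, for $f,g\in\cO$,
\begin{equation}\label{star}
f*g=fg+\sum_{j\ge1}\hbar^j\mu_j(f,g),\qquad
\mu_1(f,g)-\mu_1(g,f)=\{f,g\}.
\end{equation}
The $\mu_j$ are arbitrary $k$-bilinear maps. We do not ask them to be
bidifferential, homogeneous or invariant under anything. A
{\it quantization} is an $\infty$-quantization.

In characteristic $0$, quantizations exist on symplectic manifolds (De
Wilde and Lecomte \cite{DL}, Fedosov \cite{F}), on all Poisson
manifolds (Kontsevich \cite{K1}), and on all smooth affine Poisson
varieties (\cite{K2}, \cite{Y}). The proofs divide by every prime and
produce infinite series in $\hbar$. This leaves two questions.

\medskip

(1) {\bf Can every Poisson bracket on a smooth affine variety of
characteristic $p>0$ be quantized?} What about affine space, or
symplectic brackets?

(2) {\bf Does every polynomial Poisson bracket over $\Cee$ have an
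algebraic quantization?} By an {\it algebraic quantization} we mean a
finitely generated algebra $A$ with a central non-zero-divisor $\hbar$
such that $A/\hbar A\cong\cO$ and $\hbar^{-1}[\cdot,\cdot]$ induces
$\pi$.

\medskip

\noindent Weyl algebras, enveloping algebras and quantized coordinate
rings are algebraic quantizations, see the survey \cite{Go}. So is any
flat finitely generated family of algebras over a curve, taken near a
smooth point at which the fiber is $\cO$. As far as we know, both
questions have remained open. We answer both in the negative.

\ssec{1.2. What was known}
Mathieu \cite{M} found Poisson algebras without quantizations, but they
are singular. Dito \cite{Di} showed that universal formulas of a
certain shape do not exist; the brackets he used do have other
quantizations.

In characteristic $p$, Bezrukavnikov and Kaledin \cite{BK} classified
the {\it Frobenius-constant} quantizations of symplectic varieties,
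roughly those in which all $p$th powers lift to central elements. These
require the bracket to be {\it restricted}. For further results on the
restricted case, see \cite{BYZ} and \cite{BKTV}. The failure of the
Hochschild--Kostant--Rosenberg decomposition found in \cite{ABM} is a
global effect, absent on affine varieties.

As for Question (2), Kontsevich \cite{K2} obtained quantizations of
finite type over $\Cee[[\hbar]]$ for brackets with a suitable Poisson
compactification. For quantizations of various polynomial brackets in
which $\hbar$ takes numerical values, see \cite{BS}.

\ssec{1.3. A parallel with the antibracket}
In \cite[sec.~2.2]{LS}, which builds on Kochetkov's computations, the
antibracket is included in a one-parameter family, the {\it main}
deformation, with cocycle $M$. At a few resonant values of the
parameter a {\it singular} cocycle $C$ appears. For the antibracket
itself $C$ is, as Roger noticed, a wedge product of derivations. Each
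of $M$ and $C$ can be integrated, but $aM+bC$ cannot unless $ab=0$.

A similar cross occurs among deformations of the polynomial ring.
The main deformation is now $xy=qyx$, and the resonances are $q^m=1$.
In characteristic $0$ the cross has an equation with a nonzero
quadratic term, so the Jacobi identity detects it. If $m$ is a power
of the characteristic, all the roots of $q^m=1$ merge and the quadratic
term disappears. Then $aM+bC$ {\it is} a Poisson bracket, and yet it
still cannot be integrated.

\ssec{1.4. Main results}
In items 1)--3) the field $k$ is perfect, of any characteristic $p>0$.

1) All Poisson brackets on a smooth irreducible affine variety over $k$
have quantizations {\bf if and only if its dimension is $\le2$}. For
every $r\ge1$, there is a bracket on $k[x,y,z]$ that has a
$(p^r+1)$-quantization but no quantization (Theorem 2.2).

2) Set $\varphi(t)=t^2(1-t)$. For $a,b\in k$, the bracket
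\begin{equation}\label{int}
\{x,y\}=a\,x\,\varphi(y),\qquad
\{z,y\}=b\,\varphi(z)\varphi(y),\qquad \{x,z\}=0
\end{equation}
has a quantization if and only if $ab=0$ (Theorem 4.1). For $a=b=1$ we
get {\bf a bracket over $\Zee$ that is obstructed modulo every prime}.

3) Let $\omega$ be a symplectic form whose image $\beta$ under the
Cartier operator is nondegenerate. If $\omega$ can be quantized, then
the $2$-form $\omega\beta^{-1}\omega$ is closed. An explicit form in
four variables, defined over $\Zee$, violates this condition for every
$p$ (Theorem 4.2).

4) Over $\Cee$, and over any other field, the two examples over $\Zee$
{\bf have no algebraic quantization} (Theorem 5.1).

\begin{Remarks}
1) We prove that our brackets have no quantization even on the field of
rational functions. So it does not help to shrink the variety.

2) The tools are known. The spectral sequence of \S 3 is the
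cohomological version of Brylinski's \cite{Br}. The derivative of a
star product with respect to $\hbar$ is a classical cocycle, cf.\
\cite{G1}, \cite{De}. That $p$th powers are central modulo $\hbar^p$ is
basic to \cite{BK}. Reduction modulo $p$ was used to study
quantizations over $\Cee$ in \cite{BeK}. What we add is that for
suitable brackets these facts determine higher differentials of the
spectral sequence, {\it whatever the star product is}.
\end{Remarks}

\ssec{1.5. On two false shortcuts}
1) Denominators in a familiar formula prove nothing. Moyal's product
contains $1/p!$, yet the Weyl algebra is defined over $\Zee$. The usual
quantization of $\{x,y\}=xy$ has $q=e^{\hbar}$, yet $q=1+\hbar$ serves
equally well.

2) A bracket that is not restricted need not be obstructed. The same
bracket $\{x,y\}=xy$ has no Frobenius-constant quantization, but we
have just quantized it. So the necessary condition of \cite{BK} does
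not answer Question (1).

\ssec{1.6. Related problems}
1) Our examples are not restricted, and our method does not decide
whether all smooth affine {\it restricted} Poisson varieties can be
quantized.

2) We do not claim that the condition of Theorem 4.2 is sufficient. It
would be interesting to find the complete list of conditions.

3) The bracket (\ref{int}) is of degree $6$. We have not tried to find
the least possible degree.

\section{The main deformation and the singular ones}

\ssec{2.1. The cross}
Over a commutative ring containing an invertible element $q$ and a
nilpotent element $l$, consider two automorphisms of the ring of
polynomials in $y$:
\[
\tau_1(y)=qy,\qquad \tau_2(y)=y+l\,y^{m+1}.
\]
They commute if and only if
\begin{equation}\label{cross}
(q^m-1)\,l=0 .
\end{equation}
In this case we have the skew polynomial ring with relations
\begin{equation}\label{skew}
xy=\tau_1(y)x,\qquad zy=\tau_2(y)z,\qquad xz=zx,
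\end{equation}
and the ordered monomials form its basis. The branch $l=0$ of
(\ref{cross}) is the main deformation. The branches $q^m=1$ are the
singular ones.

Take $q=1+\hbar$, $l=\hbar$ and $m=p^r$ in characteristic $p$. Then
(\ref{cross}) reads $\hbar^{p^r+1}=0$. Hence (\ref{skew}) is a
$(p^r+1)$-quantization of the bracket
\begin{equation}\label{tor}
\{x,y\}=xy,\qquad \{z,y\}=y^{p^r+1}z,\qquad \{x,z\}=0 .
\end{equation}
This particular construction goes no further. The point of the next
theorem is that every other construction also stops.

\ssec{2.2. The answer to Question (1)}
From here to the end of \S 4, the field $k$ is perfect of
characteristic $p>0$.

\begin{Theorem}
Let $\cO$ be the algebra of functions on a smooth irreducible affine
variety of dimension $n$ over $k$.

{\em 1)} If $n\le2$, every Poisson bracket on $\cO$ has a quantization.

{\em 2)} If $n\ge3$, some Poisson bracket on $\cO$ has no quantization.

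{\em 3)} For any $r\ge1$, the bracket $(\ref{tor})$ on $k[x,y,z]$ has a
$(p^r+1)$-quantization but no quantization.
\end{Theorem}

Part 1) is standard. Write $\pi=\sum\xi_i\wedge\eta_i$ with
$\xi_i,\eta_i\in\Der_k\cO$ and take the Hochschild cocycle
$\mu_1(f,g)=\sum\xi_i(f)\eta_i(g)$. The obstructions to finding
$\mu_2,\mu_3,\dots$ lie in $HH^3(\cO)$, see \cite{G1}, and this space
is zero by sec.~A.1. Parts 2) and 3) are proved in sec.~3.3.

\section{What every star product has to satisfy}

\ssec{3.1. Notation}
Let $K$ be a finitely generated field extension of $k$ with a Poisson
bracket $\pi$. Let $\Lambda$ be the exterior algebra of $\Der_kK$ over
$K$. We set $H_f=\{f,\cdot\}$. For a vector field $\xi$, the symbol
$\xi^{p^j}$ denotes its power under composition, which is again a
vector field.

Fix an $N$-quantization $*$ of $K$. By sec.~A.2, any $N$-quantization
of a Poisson domain with fraction field $K$ gives one. Its Hochschild
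complex
\[
C^m=\operatorname{Hom}_k(K^{\otimes m},K)[[\hbar]]/(\hbar^N)
\]
is a differential graded algebra, with differential $\delta$ and cup
product built from $*$. If $\delta c\equiv0\pmod\hbar$, then $c$
defines a Hochschild class of $K$. By sec.~A.1 this class is an element
$\sigma(c)\in\Lambda$, which we call the {\it symbol} of $c$. For
integers $s$ with $1\le s\le N$, set
\begin{align*}
Z_s&=\{\sigma(c)\mid \delta c\equiv0 \bmod \hbar^s\},\\
B_s&=\{\sigma(\hbar^{1-s}\delta c)\mid
\delta c\equiv0 \bmod \hbar^{s-1}\}.
\end{align*}
Thus $\Lambda=Z_1\supset Z_2\supset\cdots$ and
$0=B_1\subset B_2\subset\cdots$. If $N=\infty$, we also set
$Z_\infty=\bigcap Z_s$.

\ssec{3.2. The differentials}

\begin{Lemma}
{\em 1)} $Z_s$ is a subalgebra of $\Lambda$, and $Z_sB_s\subset B_s$.
For $s<N$, the formula
\[
d_s\sigma(c)=-\sigma(\hbar^{-s}\delta c),\qquad\text{where }
\delta c\equiv0\bmod\hbar^s,
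\]
defines a graded derivation $d_s\colon Z_s\to\Lambda/B_s$ with kernel
$Z_{s+1}$ and image $B_{s+1}/B_s$. Moreover, $B_{s+1}\subset Z_{N-s}$.

{\em 2)} $d_1$ depends only on $\pi$. Namely, $d_1f=H_f$ for $f\in K$,
and
\[
(d_1\xi)(f,g)=\xi\{f,g\}-\{\xi f,g\}-\{f,\xi g\}
\qquad\text{for }\xi\in\Der_kK .
\]

{\em 3)} If $s<N$ is a power of $p$, then $f^s\in Z_s$ and
$d_s(f^s)=H_f^s$ for all $f\in K$.

{\em 4)} The bivector $\pi$ and all the fields $H_f^{p^j}$ lie in
$Z_{N-1}$.
\end{Lemma}

\begin{proof}
1) The multiplicative claims follow from the Leibniz rule for $\delta$.
If $\sigma(c)=0$, then $c=\delta e+\hbar c'$, and so
$\sigma(\hbar^{-s}\delta c)=\sigma(\hbar^{1-s}\delta c')\in B_s$.
Hence $d_s$ is well defined. Its image is $B_{s+1}/B_s$ by definition,
and it vanishes on $Z_{s+1}$. Conversely, suppose that
$d_s\sigma(c)=0$. Then
\[
\hbar^{-s}\delta c\equiv\hbar^{1-s}\delta c'+\delta e\pmod\hbar
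\]
for some $c'$ and $e$. The cochain $c-\hbar c'-\hbar^se$ is closed
modulo $\hbar^{s+1}$ and has the same symbol as $c$. Finally,
$\hbar^{-s}\delta c$ is closed modulo $\hbar^{N-s}$ because
$\delta^2=0$.

2) We have $(\delta f)(g)=g*f-f*g$ and
$(\delta\xi)(f,g)=f*\xi g-\xi(f*g)+\xi f*g$. It remains to recall that
the symbol of a $2$-cocycle is its antisymmetrization.

3) The operator $D_f=\hbar^{-1}\ad_*f$ is a derivation of $*$ modulo
$\hbar^{N-1}$, and it reduces to $H_f$ modulo $\hbar$. In
characteristic $p$,
\[
-\delta(f^{*s})=\ad_*(f^{*s})=(\ad_*f)^s=\hbar^sD_f^s .
\]

4) The powers $D_f^{p^j}$ are also derivations, i.e., $1$-cocycles,
modulo $\hbar^{N-1}$. Differentiating the associativity of
(\ref{star}) with respect to $\hbar$, we see that
$\sum j\hbar^{j-1}\mu_j$ is a $2$-cocycle modulo $\hbar^{N-1}$. Its
symbol is $\pi$.
\end{proof}

For $N=\infty$, all the $B_s$ lie in $Z_\infty$. We then get
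differential graded algebras $E_s=Z_s/B_s$ with
$E_{s+1}=H(E_s,d_s)$.

\ssec{3.3. Proof of parts 2) and 3) of Theorem 2.2}
Let $n\ge3$, and let $K$ be the fraction field of $\cO$. Choose
$x_1,\dots,x_n\in\cO$ whose differentials form a basis of
$\Omega^1_K$. The fields $\theta_i=x_i\,\partial/\partial x_i$ commute
and satisfy $\theta_i^p=\theta_i$. Choose $g\in\cO$, $g\ne0$, such that
all the $g\theta_i$ preserve $\cO$. Fix $m=p^r$ with $r\ge1$, and set
\[
c_i=g^{pm}x_n^{(i-1)m}\quad(1\le i<n),\qquad
U=\sum_{i<n}c_i\theta_i,\qquad \pi=U\wedge\theta_n .
\]
The $c_i$ are $p$th powers, so $U$ commutes with $\theta_n$ and $\pi$
is a Poisson bracket. It preserves $\cO$ because $g^2$ divides every
$c_i$. For $(x_1,x_2,x_3)=(x,z,y)$ and $g=1$ we get (\ref{tor}). In
view of sec.~2.1, it suffices to show that $\pi$ has no quantization on
$K$. Suppose it has one, so that $N=\infty$.

For any power $s$ of $p$ we have $U^s=\sum c_i^s\theta_i$ and
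\begin{equation}\label{Hs}
H_{x_i}^s=c_i^sx_i^s\,\theta_n\quad(i<n),\qquad
H_{x_n}^s=-x_n^s\,U^s .
\end{equation}
Let $\Lambda(s)\subset\Lambda$ be the exterior algebra on
$\theta_1,\dots,\theta_n$ over the subfield $K^s$ of $s$th powers.

{\bf Step 1}: $\Lambda(s)\subset Z_s$. The $c_i$ are linearly
independent over $\Fp$. By Moore's determinant (sec.~A.3), the fields
$U^s,U^{ps},\dots,U^{p^{n-2}s}$ have the same span over $K^s$ as
$\theta_1,\dots,\theta_{n-1}$. So, by (\ref{Hs}), every $\theta_i$ with
$1\le i\le n$ is a $K^s$-linear combination of fields of the form
$H_f^{p^j}$. Now apply parts 1), 3) and 4) of Lemma 3.2.

{\bf Step 2}: the map $\Lambda(s)\to E_s$ is an isomorphism for every
power $s$ of $p$. This is clear for $s=1$. Assume it for $s$. By
sec.~A.3,
\[
E_s=\Lambda(s)=\bigoplus_{\nu\in\{0,\dots,p-1\}^n}x^{s\nu}\Lambda(ps).
\]
By Step 1, $d_s$ vanishes on $\Lambda(ps)$. By Lemma 3.2 and
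(\ref{Hs}), it acts on the $\nu$th summand as exterior multiplication
by
\[
\Big(\sum_{i<n}\nu_ic_i^s\Big)\theta_n-\nu_nU^s\ \in\ \Lambda(ps).
\]
For $\nu\ne0$ this vector is nonzero, so the summand is acyclic. Hence
$E_{s+1}=\Lambda(ps)$. Since $\Lambda(ps)\subset Z_{ps}$, the
differentials $d_t$ with $s<t<ps$ vanish. Thus $E_{ps}=\Lambda(ps)$.

{\bf Step 3}. The bivector $\pi$ lies in $\Lambda(m)=E_m$. The
differential $d_m$ kills $g^{pm}$ and all the $\theta_i$, and
$d_m(x_n^m)=-x_n^mU^m$. Therefore
\[
d_m\pi=-U^m\wedge\Big(\sum_{i<n}(i-1)c_i\theta_i\Big)\wedge\theta_n .
\]
The coefficient of $\theta_1\wedge\theta_2\wedge\theta_n$ here is
$-c_1^mc_2\neq0$. But $\pi\in Z_\infty$ by Lemma 3.2, so $d_m\pi=0$, a
contradiction. \qed

\ssec{3.4. An obstruction of finite order}
Let $P=\operatorname{Ker}d_1/\operatorname{Im}d_1$ be the Poisson
cohomology algebra of $K$, with $d_1$ given by part 2) of Lemma 3.2. We
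denote a cocycle and its class by the same symbol.

\begin{Proposition}
Suppose that the ring $P$ is generated by the classes $f^p$ and
$H_f^{p^j}$, where $f\in K$ and $j\ge1$. If $K$ has a
$(p+2)$-quantization, then $P$ has a graded derivation $Q$ of degree
$1$ such that
\begin{equation}\label{Q}
Q(f^p)=H_f^p,\qquad Q(H_f^{p^j})=0,\qquad Q(\pi)=0 .
\end{equation}
\end{Proposition}

\begin{proof}
Apply Lemma 3.2 with $N=p+2$. We have $P=Z_2/B_2$ and
$B_2\subset Z_{p+1}$, and the given generators lie in $Z_p$. Hence
$Z_2=Z_p$. So $d_s=0$ for $2\le s<p$, and $B_p=B_2$. The derivation
$d_p\colon Z_2\to\Lambda/B_2$ sends $f^p$ to $H_f^p$. It kills
$Z_{p+1}$, which contains $B_2$, $\pi$ and the $H_f^{p^j}$. Therefore
it descends to $P$. It maps the generators into $P$, and hence maps all
of $P$ into $P$.
\end{proof}

Note that $Q$, being a derivation, vanishes on $K^{p^2}$.

\section{Brackets over $\Zee$ obstructed at every prime}

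The brackets (\ref{tor}) depend on $p$ and violate the Jacobi identity
over $\Zee$. In the next two examples the resonant coefficients are not
put in by hand. They appear by themselves when vector fields are raised
to the $p$th power.

\ssec{4.1. A wedge product of two derivations}
Recall that $\varphi(t)=t^2(1-t)$. Consider the commuting fields
\[
X=x\,\partial_x,\qquad Y=\varphi(y)\,\partial_y,\qquad
W=\varphi(z)\,\partial_z,\qquad U=aX+bW .
\]
The bracket (\ref{int}) is $\pi=U\wedge Y$. In characteristic $0$ it is
quantized by Gerstenhaber's formula
$f*g=\sum\frac{\hbar^j}{j!}U^j(f)Y^j(g)$, see \cite{G2}.

\begin{Theorem}
Let $a,b\in k$. If $ab=0$, the bracket $(\ref{int})$ on $k[x,y,z]$ has
a quantization. If $ab\ne0$, it has no $(p+2)$-quantization, even on
$K=k(x,y,z)$.
\end{Theorem}

\begin{proof}
If $ab=0$, the bracket involves only two variables, and part 1) of
Theorem 2.2 applies. Let $ab\ne0$.

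{\bf Step 1}. For every $p$ we have
\begin{equation}\label{pth}
X^p=X,\qquad Y^p=y^pY,\qquad W^p=z^pW .
\end{equation}
It suffices to consider $Y$. Set $u=y/(1-y)$ and $v=-1/y$. Then
$Y(u)/u=y$ and $Y(v)=1-y$, so the form $\eta=\dlog u+dv$ satisfies
$\eta(Y)=1$. By (\ref{jac}),
\[
\eta(Y^p)=y^p+Y^{p-1}(y)+Y^{p-1}(1-y)=y^p .
\]
Since $Y^p$ is a multiple of $\partial_y$, this gives $Y^p=y^pY$.

{\bf Step 2}: $P$ is the exterior algebra on $X,Y,W$ over $K^p$.
Indeed, $X,Y,W$ are commuting $K^p$-linear operators on $K$. By
(\ref{pth}) they are annihilated by separable polynomials. So they
become simultaneously diagonal after we extend scalars from $K^p$ to
its algebraic closure. Let $(i,\gamma,\gamma')$ be their eigenvalues on
a joint eigenspace. Then $i\in\Fp$, and $\gamma'$ is either zero or
transcendental over $k$, because $(\gamma')^p=z^p\gamma'$.

The differential $d_1$ is $K^p$-linear and kills $X,Y,W$. On
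polyvectors whose coefficients in this frame lie in our eigenspace, it
acts as exterior multiplication by
\[
(ai+b\gamma')Y-\gamma U .
\]
This vector vanishes only if $i=\gamma=\gamma'=0$. So only the common
kernel of $X,Y,W$ contributes to the cohomology, and this kernel is
$K^p$.

{\bf Step 3}. From $H_x=axY$, $H_z=b\varphi(z)Y$ and
$H_y=-\varphi(y)U$ we get
\begin{equation}\label{H}
H_x^p=(axy)^p\,Y,\qquad H_z^p=(b\varphi(z)y)^p\,Y,\qquad
H_y^{p^j}=-\varphi(y)^{p^j}U^{p^j}.
\end{equation}
Further,
\begin{equation}\label{U}
U^p=a^pX+b^p\,(z^pW),\qquad U^{p^2}=a^{p^2}X+(bz)^{p^2}(z^pW).
\end{equation}
The matrix of (\ref{U}) is invertible over $K^{p^2}$. So $X$ and $z^pW$
are $K^{p^2}$-linear combinations of $U^p$ and $U^{p^2}$. Together with
(\ref{H}) and Step 2, this shows that Proposition 3.4 applies. Suppose
that a $(p+2)$-quantization exists, and let $Q$ be as in (\ref{Q}).

{\bf Step 4}. We have $Q(y^p)=-\varphi(y)^pU^p$. Since
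$\varphi(y)^p=\varphi(y^p)$, the class $Q(\varphi(y)^p)$ is also a
multiple of $U^p$. Hence $Q(H_y^p)=0$ gives $Q(U^p)=0$. Next,
$Q(H_y^{p^2})=0$ gives $Q(U^{p^2})=0$. By Step 3, it follows that
$Q(X)=0$ and $Q(z^pW)=0$. Since $Q(z^p)=H_z^p$ is a multiple of $Y$, we
get $Q(W)\wedge Y=0$. Therefore
\[
Q(U)\wedge Y=0 .
\]
Likewise, $Q(x^p)=H_x^p$ is a multiple of $Y$. So $Q(H_x^p)=0$ gives
$Q(y^pY)=0$, that is,
\[
Q(Y)=y^{-p}\varphi(y)^p\,U^p\wedge Y .
\]
Finally,
\[
Q(\pi)=-U\wedge Q(Y)
=-y^{-p}\varphi(y)^p\,(ab^pz^p-a^pb)\;X\wedge W\wedge Y .
\]
This is nonzero by Step 2, contrary to (\ref{Q}).
\end{proof}

\ssec{4.2. Symplectic forms}
Let $K$ be as in sec.~3.1, and let $\omega\in\Omega^2_K$ be closed and
nondegenerate. It defines a bracket by the rule
$\iota_{H_f}\omega=df$. Let $\Car$ be the Cartier operator (sec.~A.4).
For $2$-forms $\omega$ and $\beta$ with $\beta$ nondegenerate, we write
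$\omega\beta^{-1}\omega$ for the $2$-form whose matrix, in any frame,
is this product of matrices.

\begin{Theorem}
{\em 1)} Suppose that $\beta=\Car(\omega)$ is nondegenerate. If $K$ has
a $(p+2)$-quantization, then $d(\omega\beta^{-1}\omega)=0$.

{\em 2)} Let $g=x_1x_2x_3x_4(1+x_1x_2)$. The form
\begin{equation}\label{sympl}
\omega=\frac{dx_1\wedge dx_2}{x_1x_2}+\frac{dx_3\wedge dx_4}{x_3x_4}
+dx_1\wedge(dx_2+dx_3)
\end{equation}
is symplectic on the spectrum of $\Zee[x_1,\dots,x_4,1/g]$. For every
$p$, its bracket has no $(p+2)$-quantization on $k(x_1,\dots,x_4)$.
\end{Theorem}

\begin{proof}
1) The map $\xi\mapsto\iota_\xi\omega$ extends to an algebra
isomorphism $\Lambda\to\Omega^\bullet_K$. It sends $\pi$ to
$\pm\omega$. It turns $d_1$ into the exterior differential $d$, since
$d_1f=H_f$ and $d_1H_f=0$. Composing with $\Car$ we get a ring
isomorphism $\kappa\colon P\to\Omega^\bullet_K$. By Lemma A.4,
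\[
\kappa(f^p)=f,\qquad \kappa(H_f^p)=\iota_{H_f}\beta,\qquad
\kappa(\pi)=\pm\beta .
\]
Let $T$ be the $K$-linear automorphism of the algebra
$\Omega^\bullet_K$ given by $T(\iota_\xi\omega)=\iota_\xi\beta$. Then
$T^{-1}\kappa$ sends $f^p$ to $f$ and $H_f^p$ to $df$. So
Proposition 3.4 applies, and the first two formulas in (\ref{Q}) say
that $T^{-1}\kappa$ turns $Q$ into $d$. The third one says that
$T^{-1}\beta$ is closed.

On $1$-forms, $T^{-1}$ has matrix $S=\omega\beta^{-1}$. Hence
$T^{-1}\beta$ has matrix $S\beta S^{t}=\omega\beta^{-1}\omega$.

2) In the frame $\dlog x_i$, the Pfaffian of $\omega$ is $1+x_1x_2$.
Let $\varepsilon=dx_1\wedge(dx_2+dx_3)$. This form is exact, so
\[
\beta=\dlog x_1\wedge\dlog x_2+\dlog x_3\wedge\dlog x_4,
\qquad \omega=\beta+\varepsilon .
\]
In our frame $\varepsilon=uv^t-vu^t$, where $u=(x_1,0,0,0)^t$ and
$v=(0,x_2,x_3,0)^t$. Therefore
$\varepsilon\beta^{-1}\varepsilon=(v^t\beta^{-1}u)\,\varepsilon
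=x_1x_2\,\varepsilon$, and
\[
\omega\beta^{-1}\omega=\beta+(2+x_1x_2)\varepsilon,\qquad
d(\omega\beta^{-1}\omega)=-x_1\,dx_1\wedge dx_2\wedge dx_3\neq0 .
\qedhere
\]
\end{proof}

\section{Back to characteristic $0$}

\ssec{5.1. The answer to Question (2)}
Let $\cO_\Zee$ be one of the following two Poisson rings: $\Zee[x,y,z]$
with the bracket (\ref{int}) for $a=b=1$, or
$\Zee[x_1,\dots,x_4,1/g]$ with the bracket given by (\ref{sympl}). For
a commutative ring $R$, set $\cO_R=\cO_\Zee\otimes R$.

\begin{Theorem}
{\em 1)} Take any quantization of the first of these brackets on
$\Cee[x,y,z]$, and any prime $p$. Then the subring of $\Cee$ generated
by the structure constants of $\mu_1,\dots,\mu_{p+1}$ in the monomial
basis contains $1/p$.

{\em 2)} For any field $F$, neither of the two Poisson algebras $\cO_F$
has an algebraic quantization.
\end{Theorem}

\begin{proof}
1) Otherwise this subring has a maximal ideal containing $p$, and hence
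a homomorphism to a perfect field $k$ of characteristic $p$. The images
of the structure constants define a $(p+2)$-quantization of
$k[x,y,z]$. This contradicts Theorem 4.1.

2) In both cases we write $\cO_\Zee=\Zee[x_1,\dots,x_n,1/g]$, with
$g=1$ in the first case. Let $A$ be an algebraic quantization of
$\cO_F$. Choose a finite set $S$ generating $A$ over $F$ that contains
$\hbar$, lifts $\tilde x_i$ of the $x_i$, and a lift $w$ of $1/g$. For
each $s\in S$, choose a noncommutative polynomial $G_s$ such that
$s\equiv G_s(\tilde x,w)\pmod\hbar$. The finitely many elements
\[
[s,t],\qquad s-G_s(\tilde x,w),\qquad g(\tilde x)w-1
\qquad(s,t\in S)
\]
lie in $\hbar A$; here the factors in $g(\tilde x)$ are ordered in any
way. Write each of them as $\hbar$ times a noncommutative polynomial in
$S$. Let $R\subset F$ be the subring generated by the coefficients of
all these polynomials and of the $G_s$. Let $A_R\subset A$ be the
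$R$-subalgebra generated by $S$.

By construction, $A_R/\hbar A_R$ is commutative and is generated over
$R$ by the $\tilde x_i$ and by $w=1/g(\tilde x)$. So we have maps
\[
\cO_R\longrightarrow A_R/\hbar A_R\longrightarrow A/\hbar A=\cO_F .
\]
The first map is onto and the composition is injective. Hence
$A_R/\hbar A_R=\cO_R$, and $\hbar^{-1}[\cdot,\cdot]$ induces the given
bracket on it. Since $\hbar$ is not a zero divisor, multiplication by
$\hbar^j$ identifies $\cO_R$ with $\hbar^jA_R/\hbar^{j+1}A_R$. In
particular, these quotients are flat over $R$.

The ring $R$ is finitely generated, so its quotient $k$ by a maximal
ideal is a finite field. Let $p$ be its characteristic. By flatness,
the $\hbar$-adic filtration of $(A_R/\hbar^{p+2}A_R)\otimes_Rk$ has
quotients $\hbar^j\cO_k$ for $0\le j\le p+1$. Thus this algebra is a
$(p+2)$-quantization of $\cO_k$. By sec.~A.2, this contradicts
Theorem 4.1 or Theorem 4.2.
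\end{proof}

In particular, no recipe for quantizing polynomial brackets, covariant
or not, can keep even one prime out of its denominators.

\section{Appendix: Background}

\ssec{A.1. Hochschild cohomology}
Let $k$ be a perfect field. Let $\cO$ be either a smooth affine
$k$-algebra or a finitely generated field extension of $k$. By
\cite{HKR}, the cup product of derivations gives, in any
characteristic, an isomorphism of graded algebras
\[
\Lambda^\bullet_{\cO}\Der_k\cO\longrightarrow HH^\bullet(\cO).
\]
In degree $2$ its inverse sends a cocycle $c$ to the biderivation
$c(f,g)-c(g,f)$. Indeed, this holds for cup products of derivations,
and coboundaries are symmetric.

\ssec{A.2. Localization}
For finite $N$, an $N$-quantization of $\cO$ is, up to a choice of a
linear splitting, an algebra $A$ that is free over
$k[\hbar]/(\hbar^N)$ and has $A/\hbar A=\cO$ with the given bracket. It
has a unit, namely an idempotent lifting $1$.

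Let $\cO$ be a domain with fraction field $K$, and let
$S=A\setminus\hbar A$. The elements $s\in S$ are not zero divisors, and
$(\ad s)^N=0$. Hence $s^NA\subset As$ and $As^N\subset sA$, so $S$ is
an Ore set. Localization is exact, so all $N$ quotients of the
$\hbar$-adic filtration of $S^{-1}A$ are equal to $K$. Thus $S^{-1}A$
is an $N$-quantization of $K$. For $N=\infty$, take the inverse limit
of these localizations.

\ssec{A.3. Fields of characteristic $p$}
Let $K$ be finitely generated over a perfect field $k$, and let
$dx_1,\dots,dx_n$ be a basis of $\Omega^1_K$. Then the monomials
$x^\nu$ with $0\le\nu_i<p$ form a basis of $K$ over $K^p$. Hence, for
any power $s$ of $p$, the $x^{s\nu}$ form a basis of $K^s$ over
$K^{ps}$.

If $c_1,\dots,c_m\in K$ are linearly independent over $\Fp$, then
{\it Moore's determinant}
$\det\big(c_i^{p^{j-1}}\big)_{1\le i,j\le m}$ is nonzero.

For a vector field $\xi$ and $h\in K$, Jacobson's formula gives the
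operator identity $(\xi+h)^p=\xi^p+h^p+\xi^{p-1}(h)$. Applying it to
$u^{-1}\circ\xi\circ u=\xi+\xi(u)/u$, we get
\begin{equation}\label{jac}
\frac{\xi^p(u)}{u}=\Big(\frac{\xi(u)}{u}\Big)^p
+\xi^{p-1}\Big(\frac{\xi(u)}{u}\Big).
\end{equation}

\ssec{A.4. The Cartier operator}
By Cartier's theorem \cite[Theorem 7.2]{Ka}, there is an isomorphism of
graded rings
$\Car\colon H^\bullet(\Omega^\bullet_K,d)\to\Omega^\bullet_K$ such that
$\Car(f^p)=f$ and $\Car(\dlog u)=\dlog u$. The following fact is known,
cf.\ \cite{BK}. We give a proof that covers $p=2$.

\begin{Lemma}
Let $\omega$ be a closed $2$-form, and let $\xi$ be a vector field such
that $\iota_\xi\omega$ is exact. Then $\iota_{\xi^p}\omega$ is closed
and $\Car(\iota_{\xi^p}\omega)=\iota_\xi\Car(\omega)$.
\end{Lemma}

\begin{proof}
Set $I=\iota_{\xi^p}-L_\xi^{p-1}\iota_\xi$, where $L_\xi$ is the Lie
derivative. This operator is $K^p$-linear, and
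$dI+Id=L_{\xi^p}-L_\xi^p=0$. So $I$ acts on cohomology. The form
$L_\xi^{p-1}\iota_\xi\omega$ is exact, so it suffices to prove that
$\Car\circ I=\iota_\xi\circ\Car$ on $H^2$.

The space $H^2$ is spanned over $K^p$ by the classes
$\dlog u\wedge\dlog v$. Set $f=\xi(u)/u$ and $h=\xi(v)/v$. Using
(\ref{jac}) and $\binom{p-1}{j}=(-1)^j$, we find
\[
I(\dlog u\wedge\dlog v)=f^p\dlog v-h^p\dlog u
-d\sum_{j=1}^{p-1}(-1)^j\,\xi^{p-1-j}(f)\,\xi^{j-1}(h).
\]
The Cartier operator sends this form to $f\dlog v-h\dlog u$, which is
$\iota_\xi(\dlog u\wedge\dlog v)$.
\end{proof}

\begin{thebibliography}{BKTV}

\bibitem[ABM]{ABM} B. Antieau, B. Bhatt, A. Mathew, Counterexamples to
Hochschild--Kostant--Rosenberg in characteristic $p$. Forum Math.
Sigma 9 (2021), e49.

\bibitem[BYZ]{BYZ} Y.-H. Bao, Y. Ye, J. J. Zhang, Restricted Poisson
algebras. Pacific J. Math. 289 (2017), 1--34.

\bibitem[BS]{BS} S. Barmeier, P. Schmitt, Strict quantization of
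polynomial Poisson structures. Comm. Math. Phys. 398 (2023),
1085--1127.

\bibitem[BeK]{BeK} A. Belov-Kanel, M. Kontsevich, Automorphisms of the
Weyl algebra. Lett. Math. Phys. 74 (2005), 181--199.

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, Fedosov quantization in
positive characteristic. J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem[BKTV]{BKTV} E. Bogdanova, D. Kubrak, R. Travkin,
V. Vologodsky, The canonical global quantization of symplectic
varieties in characteristic $p$. Preprint, 2022.

\bibitem[Br]{Br} J.-L. Brylinski, A differential complex for Poisson
manifolds. J. Differential Geom. 28 (1988), 93--114.

\bibitem[De]{De} P. Deligne, D\'eformations de l'alg\`ebre des
fonctions d'une vari\'et\'e symplectique: comparaison entre Fedosov et
De Wilde, Lecomte. Selecta Math. (N.S.) 1 (1995), 667--697.

\bibitem[DL]{DL} M. De Wilde, P. Lecomte, Existence of star-products
and of formal deformations of the Poisson Lie algebra of arbitrary
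symplectic manifolds. Lett. Math. Phys. 7 (1983), 487--496.

\bibitem[Di]{Di} G. Dito, The necessity of wheels in universal
quantization formulas. Comm. Math. Phys. 338 (2015), 523--532.

\bibitem[F]{F} B. Fedosov, A simple geometrical construction of
deformation quantization. J. Differential Geom. 40 (1994), 213--238.

\bibitem[G1]{G1} M. Gerstenhaber, On the deformation of rings and
algebras. Ann. of Math. 79 (1964), 59--103.

\bibitem[G2]{G2} M. Gerstenhaber, On the deformation of rings and
algebras. III. Ann. of Math. 88 (1968), 1--34.

\bibitem[Go]{Go} K. Goodearl, Semiclassical limits of quantized
coordinate rings. In: Advances in Ring Theory, Birkh\"auser, 2010,
165--204.

\bibitem[HKR]{HKR} G. Hochschild, B. Kostant, A. Rosenberg,
Differential forms on regular affine algebras. Trans. Amer. Math. Soc.
102 (1962), 383--408.

\bibitem[Ka]{Ka} N. Katz, Nilpotent connections and the monodromy
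theorem: applications of a result of Turrittin. Publ. Math. IH\'ES 39
(1970), 175--232.

\bibitem[K1]{K1} M. Kontsevich, Deformation quantization of Poisson
manifolds. Lett. Math. Phys. 66 (2003), 157--216.

\bibitem[K2]{K2} M. Kontsevich, Deformation quantization of algebraic
varieties. Lett. Math. Phys. 56 (2001), 271--294.

\bibitem[LS]{LS} D. Leites, I. Shchepochkina, How to quantize the
antibracket. Theoret. and Math. Phys. 126 (2001), 281--306; edited
version: arXiv, October 2005.

\bibitem[M]{M} O. Mathieu, Homologies associated with Poisson
structures. In: Deformation Theory and Symplectic Geometry (Ascona,
1996), Kluwer, 1997, 177--199.

\bibitem[Y]{Y} A. Yekutieli, Deformation quantization in algebraic
geometry. Adv. Math. 198 (2005), 383--432.

\end{thebibliography}

\end{document}
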